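\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\ }{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
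\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\begin{center}
{\LARGE\bf Leighton's Theorem with Restricted Monodromy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
By a theorem of Leighton, finite graphs with the same universal cover share a finite cover. We determine when the two covering maps can be chosen with abelian monodromy, and when they can be chosen with $p$-group monodromy. In the abelian case we show that an infinite common cover can always be replaced by a finite one, and that the existence of either is detected by finite balls. It follows that existence is decidable, which settles a problem left open by Can\c{c}ado, Coutinho and Spier. In the $p$-group case we give a complete invariant, computed by repeatedly dividing out symmetries of order $p$. For $p=2$ this says exactly when two graphs have a common iterated $2$-lift. We also bound the degree of the cover that we construct in this case.
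\end{abstract}
\bigskip
\tableofcontents
\bigskip

\section{Introduction}

\begin{letterthm}(Leighton's Theorem)\label{introL}\\
If some graph covers each of two finite connected graphs, then some finite graph covers each of them.
\end{letterthm}

Angluin and Gardiner \cite{AG} dealt with regular graphs. Leighton \cite{Leighton} then proved the full statement, and showed that its hypothesis amounts to an equality of degree refinements. The proof of Bass and Kulkarni \cite{BK} yields a finite cover that is regular over both graphs. More recently, Bridson and Shepherd \cite{BS} studied when the finite cover can be placed below a given common cover, and Shepherd \cite{Overlattices} showed that the Bass--Kulkarni refinement breaks down for trees with fins. None of these results limits the groups that occur as monodromy groups of the two coverings. In this paper we find out exactly when these groups can be taken to be abelian, and when they can be taken to be $p$-groups.

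Both kinds of cover are in wide use. Abelian covers of finite graphs are the periodic nets of crystallography \cite{KS}. Covers with $2$-group monodromy are the iterated $2$-lifts, from which Bilu and Linial \cite{BL} built expanders and Marcus, Spielman and Srivastava \cite{MSS} built Ramanujan graphs.

\begin{defn}\label{defn:restricted}
A covering of connected graphs is an \emph{abelian cover} if its monodromy group is abelian; equivalently, it is regular with abelian deck group. It is a \emph{$p$-cover}, for $p$ a prime, if its monodromy group is a finite $p$-group. A \emph{common abelian cover} of $G_1$ and $G_2$ is a connected graph $X$ with abelian covers $X\to G_1$ and $X\to G_2$. Common $p$-covers are defined in the same way.
\end{defn}

The closest earlier work is that of Can\c{c}ado, Coutinho and Spier \cite{CCS}, who classify the finite graphs with isomorphic \emph{maximal} abelian covers. Extending results from the crystallographic literature, they show that this cover determines the graph unless the graph has exactly one cycle. They point out that having \emph{some} abelian cover in common is a weaker condition, and they leave its characterisation open \cite[Section 7]{CCS}. Our first theorem gives a characterisation that can be tested by an algorithm.

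\begin{letterthm}(Abelian Leighton's Theorem)\label{introAb}\\
For finite connected graphs $G_1$ and $G_2$, the following are equivalent.
\begin{enumerate}[(1)]
\item They have a common abelian cover.
\item They have a finite common abelian cover.
\item For every $r$, some ball of radius $r$ in an abelian cover of $G_1$ is isomorphic, as a rooted graph, to some ball of radius $r$ in an abelian cover of $G_2$.
\end{enumerate}
There is an algorithm that decides whether these conditions hold.
\end{letterthm}

\begin{exmp}\label{exmp:prism}
The triangular prism and $K_{3,3}$ have different maximal abelian covers \cite{CCS}. However, the infinite ladder is a $\Z$-cover of each, and the hexagonal prism is a double cover of each.

For a negative example, let $G_1$ consist of two vertices joined by edges $a,b,c$. The walk $a\bar b c\bar a b\bar c$ is null-homologous, so every abelian cover of $G_1$ contains a closed walk of length six without backtracking. Hence $G_1$ has no abelian cover in common with a cubic graph of girth at least seven, although the two graphs have the same universal cover.
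\end{exmp}

For $p$-covers there is a more explicit answer, in which the following invariant takes over the role of the degree refinement. Subdivide each edge of $G$, and put the label $1$ at both ends of each new edge. If the labelled graph has an automorphism of order $p$ that does not confuse old and new vertices, pass to the quotient. In doing so, add together the labels of any edge-ends at a vertex that become identified. The quotient may have symmetries that were not there before, so repeat the operation for as long as possible. The result turns out not to depend on the choices made. We call it the \emph{$p$-refinement} of $G$, and denote it by $M_p(G)$. The formal definition is in Section \ref{sec:p}.

\begin{letterthm}($p$-group Leighton's Theorem)\label{introP}\\
Finite connected graphs $G_1$ and $G_2$ have a common $p$-cover if and only if $M_p(G_1)\cong M_p(G_2)$.
\end{letterthm}

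We know of no earlier criterion of this kind, even for iterated $2$-lifts. For graphs of bounded valence it can be checked in polynomial time (Remark \ref{remk:luks}).

The proof of Theorem \ref{introAb} runs as follows. Suppose that $X$ is an infinite common abelian cover. Harmonic functions map $X$ to a Euclidean space, on which the two deck groups act as commensurable lattices of translations. Inside $\Aut(X)$ they need not be commensurable, because of the compact group $K$ of automorphisms that act trivially on the Euclidean space. We regard the possible conjugating elements in $K$ as the points of a subshift, and prove that this subshift has a periodic point.

In Theorem \ref{introP}, the necessity of the condition comes from Sylow's theorem. The difficulty with sufficiency is that the quotient maps leading to $M_p(G)$ are not coverings, so one cannot simply take a fibre product over $M_p(G)$. Instead we attach an unlabelled graph to each labelled graph in the sequence, and compare consecutive ones. Each comparison splits into elementary moves. For each move we write down a common cover whose two monodromy groups consist of unitriangular affine maps over $\F_p$.

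Section \ref{sec:bounds} keeps track of the degrees of these covers, with the following result. It also limits the primes that are needed in Theorem \ref{introAb}.

\begin{letterthm}(Bounded $p$-group Leighton's Theorem)\label{introBound}\\
Let $G_1$ and $G_2$ be finite connected graphs with a common $p$-cover, and put $N:=\max_i(|V(G_i)|+3|E(G_i)|)$. Then they have a common $p$-cover of degree at most $N^{6N}$ over each.
\end{letterthm}

\bigskip
\section{Graphs and monodromy}\label{sec:graphs}

This section fixes our conventions and records two standard properties of $p$-covers.

\begin{defn}(Graphs)\\
A \emph{graph} $G$ consists of a non-empty set $V(G)$ of \emph{vertices}, a set $D(G)$ of \emph{darts}, a map $\partial:D(G)\to V(G)$ with finite fibres, and a fixed-point-free involution $d\mapsto\bar d$ of $D(G)$. The pairs $|d|:=\{d,\bar d\}$ form the set $E(G)$ of \emph{edges}, so loops and multiple edges are allowed. A \emph{cell} is a vertex or an edge. Morphisms map vertices to vertices and darts to darts, and commute with $\partial$ and the involution.

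A \emph{subgraph} is a set of cells containing the endpoints of each of its edges. It may be empty or disconnected. The \emph{ball of radius $r$} about a vertex $x$ is the subgraph induced on the vertices within distance $r$ of $x$, with root $x$.
\end{defn}

\begin{defn}(Coverings and monodromy)\\
A \emph{covering} $X\to G$ is a surjective morphism that maps the darts at each vertex bijectively onto the darts at its image. If $G$ is connected then $\pi_1(G,v)$ acts on the fibre over $v$ by path lifting. The resulting permutation group is the \emph{monodromy group}.
\end{defn}

\begin{defn}(Graphs over a base)\label{defn:over}\\
Let $B$ be a graph. Suppose that we are given a non-empty finite set $Y_x$ for each cell $x$, and a map $\phi_d:Y_{|d|}\to Y_{\partial d}$ for each dart $d$. These define a graph $Y$ with a morphism to $B$, in which $Y_x$ is the set of cells over $x$. The darts of $Y$ are the pairs $(d,y)$ with $y\in Y_{|d|}$, and
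$$\partial(d,y):=\phi_d(y),\qquad\overline{(d,y)}:=(\bar d,y).$$
The morphism $Y\to B$ is a covering precisely when every $\phi_d$ is a bijection. If all the $Y_x$ can be identified with one set $W$ in such a way that every $\phi_d$ lies in a subgroup $U\leqslant\Sym(W)$, then the monodromy group over each component of $B$ lies in $U$.
\end{defn}

For finite connected graphs, write $G\approx_D G'$ if they have a common $p$-cover of degree at most $D$ over each.

\begin{lem}($p$-covers)\label{lem:pcovers}
\begin{enumerate}[(1)]
\item A covering of finite connected graphs is a $p$-cover if and only if it is a composition of regular coverings of degree $p$, where an isomorphism counts as an empty composition.
\item If $G\approx_D G'$ and $G'\approx_{D'}G''$, then $G\approx_{DD'}G''$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let the covering correspond to $H\leqslant\Gamma:=\pi_1(G)$. The monodromy group is the quotient of $\Gamma$ by the normal core of $H$. If this is a $p$-group, then there is a chain $H=H_0\lhd H_1\lhd\dots\lhd H_r=\Gamma$ in which each step has index $p$.

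Conversely, take such a chain, and suppose that $H_{j+1}$ contains a normal subgroup $R$ of $\Gamma$ of $p$-power index. The finitely many $\Gamma$-conjugates of $R\cap H_j$ are normal in $R$, with index $1$ or $p$. Their intersection lies in $H_j$, and is normal of $p$-power index in $\Gamma$. By downward induction, $H$ contains such a subgroup.

(2) Let $X$ and $X'$ be the two common covers, and take a component of their fibre product over $G'$. Its monodromy group over $X$ is a quotient of a subgroup of the monodromy group of $X'\to G'$. So it is a $p$-cover of $X$, of degree at most $D'$. In the same way it is a $p$-cover of $X'$, of degree at most $D$. By (1), a composition of $p$-covers is a $p$-cover.
\end{proof}

\bigskip
\section{Abelian version}\label{sec:abelian}

In this section we prove Theorem \ref{introAb}. We begin with the periodic point argument. Kitchens and Schmidt \cite{KSch} proved that periodic points are dense in group shifts over $\Z^k$. We need a variant in which the shift is twisted by translations, so that even the existence of one periodic point has to be proved.

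Let $\Lambda\cong\Z^k$. For a finite group $Q$, the \emph{shift} by $n\in\Lambda$ is the automorphism of $Q^\Lambda$ given by $(\alpha_nz)(m):=z(m-n)$.

\begin{lem}(Periodic points)\label{lem:periodic}\\
Let $Q$ be a finite simple group, and let $Z\leqslant Q^\Lambda$ be a closed shift-invariant subgroup that projects onto each coordinate. Suppose that a finite-index subgroup $\Lambda'\leqslant\Lambda$ acts on the set $Z$ by maps of the form
$$n*z=(\alpha_nz)\,c(n),\qquad c(n)\in Z.$$
Then some finite-index subgroup of $\Lambda'$ fixes a point of $Z$.
\end{lem}
\begin{proof}
Suppose first that $Q$ is the additive group of $\F_q$, for $q$ a prime. Let $M$ be the space of functions $Z\to\F_q$ spanned by the constant function $\mathbf 1$ and the coordinate functions $f_m:z\mapsto z(m)$. The action $*$ makes $M$ a module over the Noetherian ring $\F_q[\Lambda']$. Since $f_m(n*z)-f_{m-n}(z)$ is independent of $z$, this module is generated by $\mathbf 1$ and finitely many of the $f_m$.

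Let $I$ be the augmentation ideal. By Krull's intersection theorem \cite[Theorem 10.17]{AM}, every element of $\bigcap_rI^rM$ is annihilated by some element of $1+I$. As $I\mathbf 1=0$, it follows that $\mathbf 1\notin I^rM$ for some $r$, which we may take to be a power of $q$. Choose a linear map $\lambda:M\to\F_q$ with $\lambda(\mathbf 1)=1$ and $\lambda(I^rM)=0$, and define $z_0\in\F_q^\Lambda$ by $z_0(m):=\lambda(f_m)$.

Every linear relation between finitely many coordinates that holds on $Z$ also holds for $z_0$. Since $Z$ is closed, $z_0\in Z$, and $\lambda$ is evaluation at $z_0$. Write $[n]$ for the element of $\F_q[\Lambda']$ corresponding to $n\in\Lambda'$. Then $[rn]-1=([n]-1)^r\in I^r$, so $f((rn)*z_0)=f(z_0)$ for all $f\in M$. Hence $r\Lambda'$ fixes $z_0$.

Now suppose that $Q$ is non-abelian. Let $R_m\lhd Z$ be the kernel of the projection to the coordinate $m$. We have $\alpha_nR_m=R_{m+n}$, so the classes of the relation $R_m=R_{m'}$ are the cosets of a subgroup $H\leqslant\Lambda$. For a coset $C$, let $R_C$ be the corresponding kernel, and put $Z_C:=Z/R_C\cong Q$.

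\begin{claim}
The natural map $Z\to\prod_{C\in\Lambda/H}Z_C$ is bijective.
\end{claim}
\begin{claimproof}
It is injective by definition. If $C\neq C'$ then $R_{C'}$ maps onto $Z_C$, because $R_C$ and $R_{C'}$ are distinct maximal normal subgroups. Let $C_1,\dots,C_l$ be cosets different from $C$. The iterated commutator $[R_{C_1},\dots,R_{C_l}]$ lies in every $R_{C_j}$, and it maps onto $Z_C$ because $Q$ is perfect. So $Z$ maps onto every finite subproduct, and surjectivity follows by compactness.
\end{claimproof}

The map $z\mapsto n*z$ induces bijections $Z_C\to Z_{C+n}$, and these are compatible with addition in $\Lambda'$. In particular $H':=H\cap\Lambda'$ acts on each of the sets $Z_C$, and $eH'$ acts trivially on them for $e:=|Q|!$. Let $\Lambda''\leqslant\Lambda'$ be the preimage of a torsion-free finite-index subgroup of $\Lambda'/eH'$. Since $H'/eH'$ is finite, we have $\Lambda''\cap H\leqslant eH'$. So the stabiliser of $C$ in $\Lambda''$ acts trivially on $Z_C$.

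Choose a point of $Z_C$ for one coset $C$ in each $\Lambda''$-orbit, and use $\Lambda''$ to transport it to the other cosets in the orbit. By the claim, this defines a point of $Z$ fixed by $\Lambda''$.
\end{proof}

\begin{prop}(Conjugating two actions)\label{prop:conj}\\
Let $\Lambda\cong\Z^k$ act freely on a set $J$ with finitely many orbits, and let $\Omega=\bigsqcup_{j\in J}\Omega_j$ be a disjoint union of finite sets. Let $s_1:\Lambda\to\Sym(\Omega)$ be a homomorphism with $s_1(n)\Omega_j=\Omega_{j+n}$, and let $K\leqslant\prod_j\Sym(\Omega_j)$ be a closed subgroup normalised by $s_1(\Lambda)$. Suppose that $\Lambda'\leqslant\Lambda$ has finite index, and that $s_2:\Lambda'\to\Sym(\Omega)$ is a homomorphism with $s_2(n)\in Ks_1(n)$ for all $n\in\Lambda'$.

Then there exists $\kappa\in K$ such that $\kappa s_2(n)\kappa^{-1}=s_1(n)$ for all $n$ in some finite-index subgroup of $\Lambda'$.
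\end{prop}
\begin{proof}
Let $K_j$ be the image of $K$ in $\Sym(\Omega_j)$. We induct on the sum of the $|K_j|$ over a set of representatives for the $\Lambda$-orbits in $J$. If every $K_j$ is trivial then $s_2=s_1$ on $\Lambda'$. Otherwise choose $j$ and a surjection $\pi$ from $K_j$ onto a simple group $Q$. Define a continuous homomorphism $\rho:K\to Q^\Lambda$ by
$$\rho(\kappa)(m):=\pi\big((s_1(m)^{-1}\kappa s_1(m))|_{\Omega_j}\big).$$
Then $\rho(s_1(n)\kappa s_1(n)^{-1})=\alpha_n\rho(\kappa)$. So $Z:=\rho(K)$ is closed and shift-invariant, and it projects onto each coordinate. The kernel $K'$ of $\rho$ is closed and normalised by $s_1(\Lambda)$, and $K'_j$ is a proper subgroup of $K_j$.

The group $\Lambda'$ acts on the set $K$ by
$$n*\kappa:=s_1(n)\kappa s_2(n)^{-1}=\big(s_1(n)\kappa s_1(n)^{-1}\big)\big(s_1(n)s_2(n)^{-1}\big).$$
The last factor lies in $K$, so this action descends to an action on $Z$ of the form in Lemma \ref{lem:periodic}. Hence there is $\kappa\in K$ such that $\rho(\kappa)$ is fixed by a finite-index subgroup $\Lambda''\leqslant\Lambda'$. This means that $\kappa s_2(n)\kappa^{-1}\in K's_1(n)$ for all $n\in\Lambda''$. Now apply the inductive hypothesis to $K'$, $\Lambda''$ and $\kappa s_2\kappa^{-1}$.
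\end{proof}

\begin{proof}[Proof of Theorem \ref{introAb}]
Clearly (2) implies (3). The first three steps below show that (1) implies (2), the fourth shows that (3) implies (1), and the fifth describes the algorithm.

For the first three steps, let $X$ be a common abelian cover, which we may assume is infinite. Let $A_1,A_2\leqslant\Aut(X)$ be the two deck groups. They are finitely generated and abelian, and each has finitely many orbits of vertices.
\begin{enumerate}[Step 1:]
\item For $f:V(X)\to\R$ put $\Delta f(x):=\sum_{\partial d=x}(f(\partial\bar d)-f(x))$, and call $f$ \emph{harmonic} if $\Delta f=0$. A harmonic function that attains its supremum is constant. Let $\calH$ be the space of harmonic functions whose differences along edges are bounded. This space depends only on the graph $X$. Fix $A=A_i$ and $G=G_i$, for $i\in\{1,2\}$. The following claim is a form of the Choquet--Deny theorem \cite{CD}.

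\begin{claim}
Every bounded harmonic function $h$ on $X$ is constant.
\end{claim}
\begin{claimproof}
Take $b\in A$, and put $u:=h\circ b-h$ and $t:=\sup u$. There are a vertex $x$ and elements $a_n\in A$ with $u(a_nx)\to t$. After passing to a subsequence, $h\circ a_n$ converges pointwise to a bounded harmonic function $h'$. Since $A$ is abelian, $u\circ a_n$ converges to $h'\circ b-h'$. This function is harmonic and attains its supremum $t$ at $x$, so it is constant. Thus $h'(b^nx)=h'(x)+nt$ for all $n$, which forces $t=0$.

The same argument applied to $-h$ shows that $u=0$. So $h$ is $A$-invariant. It therefore takes finitely many values, and is constant.
\end{claimproof}

Each $a\in A$ moves the vertices of $X$ by a bounded distance, since this distance is constant on $A$-orbits. So for $f\in\calH$ the function $f\circ a-f$ is bounded and harmonic, and equals a constant $\chi_f(a)$. The map $\chi_f:A\to\R$ is a homomorphism.

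\begin{claim}
The map $f\mapsto\chi_f$ induces an isomorphism $\calH/\R\to\Hom(A,\R)$.
\end{claim}
\begin{claimproof}
If $\chi_f=0$ then $f$ is $A$-invariant, hence constant. For surjectivity, take $\chi\in\Hom(A,\R)$. As $A$ acts freely, there is a function $f_0$ with $f_0\circ a-f_0=\chi(a)$ for all $a\in A$. The differences $f_0(\partial\bar d)-f_0(\partial d)$ descend to an antisymmetric function on the darts of $G$. So $\Delta f_0$ descends to a function on $V(G)$ with sum zero. On a finite connected graph every such function is a Laplacian, so $\Delta f_0=\Delta f_1$ for some $A$-invariant $f_1$. Then $f:=f_0-f_1$ lies in $\calH$, and $\chi_f=\chi$.
\end{claimproof}

\item We now use the harmonic realisation of Kotani and Sunada \cite{KS}, which also underlies \cite{CCS}. Put $\E:=\{\lambda\in\calH^*\mid\lambda(\mathbf 1)=1\}$, and define $\Theta:V(X)\to\E$ by $\Theta(x)(f):=f(x)$. The group $\Aut(X)$ acts affinely on $\E$ by $(g\lambda)(f):=\lambda(f\circ g)$, and $\Theta$ is equivariant.

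An element $a\in A_i$ acts on $\E$ as translation by the vector $\tau(a):f\mapsto\chi_f(a)$. By Step 1, the space of translations of $\E$ is identified with $A_i\otimes\R$ in such a way that $\tau(a)=a\otimes1$. So $\tau(A_i)$ is a lattice in this space, and the kernel of $\tau|_{A_i}$ is the finite torsion subgroup of $A_i$.

It follows that $\Theta$ has finite fibres, and that its image $J$ is a finite union of $\tau(A_1)$-orbits. The group of translations preserving $J$ therefore contains $\tau(A_1)$ with finite index. It also contains the lattice $\tau(A_2)$, so the two lattices are commensurable.

Choose torsion-free finite-index subgroups $A_i^0\leqslant A_i$, and put $\Lambda:=\tau(A_1^0)\cap\tau(A_2^0)$. Let $s_i:\Lambda\to A_i^0$ be the homomorphism with $\tau s_i=\mathrm{id}$. Then $s_i(\Lambda)$ has finite index in $A_i$, and $\Lambda$ acts freely on $J$ with finitely many orbits.

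\item For $j\in J$, let $\Omega_j$ be the finite set of darts $d$ with $\Theta(\partial d)=j$. Put
$$K:=\{g\in\Aut(X)\mid\Theta\circ g=\Theta\}.$$
This is a normal subgroup of $\Aut(X)$, and $s_2(n)\in Ks_1(n)$ for all $n\in\Lambda$. The existence of such a compact normal subgroup is also a special case of Trofimov's work \cite{Trofimov}.

An automorphism of $X$ is the same thing as a permutation of the darts that commutes with $d\mapsto\bar d$ and preserves the partition into fibres of $\partial$. These are closed conditions, so $K$ is a closed subgroup of $\prod_j\Sym(\Omega_j)$. Proposition \ref{prop:conj} gives $\kappa\in K$ and a finite-index subgroup $\Lambda''\leqslant\Lambda$ such that
$$\Gamma:=s_1(\Lambda'')=\kappa s_2(\Lambda'')\kappa^{-1}.$$
This group has finite index in both $A_1$ and $\kappa A_2\kappa^{-1}$. Hence $X/\Gamma$ is a finite abelian cover of $X/A_1\cong G_1$ and of $X/\kappa A_2\kappa^{-1}\cong G_2$. This proves (2).

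\item The abelian covers of a finite connected graph $G$ correspond to the subgroups $L\leqslant H_1(G;\Z)$. Denote them by $G_L$. For $v\in V(G)$, let $W_r(v)$ be the finite set of homology classes of closed walks at $v$ of length at most $2r+1$. A closed walk lifts to a closed walk in $G_L$ if and only if its class lies in $L$. Hence the ball of radius $r$ in $G_L$ about a lift of $v$ is determined by $L\cap W_r(v)$, and can be computed from it.

Suppose that (3) holds, and that it is witnessed at radius $r$ by subgroups $L_{i,r}\leqslant H_1(G_i;\Z)$ and by lifts of vertices $v_{i,r}\in V(G_i)$. Pass to a subsequence along which $v_{i,r}=v_i$ is constant, and along which the indicator function of $L_{i,r}$ converges pointwise. The limit is the indicator function of a subgroup $L_i$. For each $s$ we have $L_{i,r}\cap W_s(v_i)=L_i\cap W_s(v_i)$ once $r$ is large. So $(G_1)_{L_1}$ and $(G_2)_{L_2}$, rooted at lifts of $v_1$ and $v_2$, have isomorphic balls of every radius. By K\H{o}nig's lemma they are isomorphic, which proves (1).

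\item A subset $W\subset W_r(v)$ has the form $L\cap W_r(v)$ if and only if $\langle W\rangle\cap W_r(v)=W$. This can be checked by linear algebra over $\Z$. So for each $r$ we can list the balls of radius $r$ in abelian covers of $G_i$, and test the condition in (3).

Run two searches in parallel. The first looks for a radius at which (3) fails. The second goes through the pairs of finite-index subgroups $L_i\leqslant H_1(G_i;\Z)$, and looks for one with $(G_1)_{L_1}\cong(G_2)_{L_2}$. Since (2) and (3) are equivalent, exactly one of the searches halts.\qedhere
\end{enumerate}
\end{proof}

\begin{remk}
The conjugation in Step 3 cannot be omitted. Let $X$ be a line with every edge doubled, and let $t$ be a unit translation. Let $g$ swap the two parallel edges at a single position. Then $\langle t\rangle$ and $\langle gt\rangle$ are both deck groups of coverings of the rose with two petals, but their intersection is trivial.
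\end{remk}

\bigskip
\section{$p$-group version}\label{sec:p}

In this section we prove Theorem \ref{introP}. An automorphism of order $2$ may flip an edge, and we subdivide to avoid this.

\begin{defn}(Orientations and subdivision)\\
An \emph{orientation} of a graph is a choice of one dart from each edge. Morphisms of oriented graphs are required to preserve the orientation. In particular, an automorphism that fixes an edge also fixes its endpoints.

The \emph{subdivision} $\sd G$ of a graph $G$ is the oriented graph with vertex set $V(G)\sqcup E(G)$, and with an edge directed from $|d|$ to $\partial d$ for each dart $d$ of $G$.
\end{defn}

Subdividing a covering does not change its degree or monodromy group. Conversely, suppose that an oriented graph covers $\sd G_1$ and $\sd G_2$. Then each of its vertices is a sink, or is a source of valence two. So it is the subdivision of a graph that covers $G_1$ and $G_2$. We may therefore work with oriented graphs from now on. Lemma \ref{lem:pcovers} applies to them without change.

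\begin{defn}(Indexed graphs)\label{defn:indexed}\\
An \emph{indexed graph} is a finite connected oriented graph $A$ with a positive integer $i(d)$ assigned to each dart, as in \cite{BK}. Isomorphisms must preserve these indices. If a finite group $H$ acts on $A$, then the quotient $A/H$ is an indexed graph with
\begin{equation}\label{index}
i(Hd):=\sum_{d'\in Hd,\ \partial d'=\partial d}i(d')=i(d)\,|H_{\partial d}:H_{|d|}|.
\end{equation}
A \emph{$p$-reduction} of $A$ is a quotient $A/\langle\sigma\rangle$, where $\sigma$ is an automorphism of order $p$. We say that $A$ is \emph{$p$-reduced} if it has no such automorphism.
\end{defn}

The first expression in (\ref{index}) shows that $(A/H')/(H/H')=A/H$ whenever $H'\lhd H$. A $p$-reduction has fewer cells than $A$, so every sequence of $p$-reductions stops.

\begin{lem}(Uniqueness of the $p$-refinement)\label{lem:unique}\\
Up to isomorphism, there is exactly one $p$-reduced indexed graph $M_p(A)$ that can be reached from $A$ by a sequence of $p$-reductions.
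\end{lem}
\begin{proof}
We induct on the number of cells. Let $P$ be a Sylow $p$-subgroup of $\Aut(A)$. If $P$ is trivial then $A$ is $p$-reduced. Otherwise consider a sequence of $p$-reductions that starts with $A/\langle\sigma\rangle$ and ends in a $p$-reduced graph. Conjugate subgroups give isomorphic quotients, so we may assume that $\sigma\in P$.

Choose a chain $\langle\sigma\rangle=H_0\lhd H_1\lhd\dots\lhd H_r=P$ in which each step has index $p$. The group $H_{j+1}/H_j$ acts on $A/H_j$ either trivially or faithfully. So $A/H_{j+1}$ is either equal to $A/H_j$ or is a $p$-reduction of it. Hence $A/P$ can be reached from $A/\langle\sigma\rangle$. By induction the given sequence ends in $M_p(A/P)$, which does not depend on the sequence.
\end{proof}

\begin{defn}($p$-refinement)\\
For a finite connected graph $G$, regard $\sd G$ as an indexed graph with all indices equal to $1$. The \emph{$p$-refinement} of $G$ is $M_p(G):=M_p(\sd G)$.
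\end{defn}

\begin{exmp}
A Sylow $3$-subgroup of $\Aut(K_{3,3})$ is transitive on edges, and has two orbits of vertices. It follows that $M_3(K_{3,3})$ is a subdivided edge, with index $3$ at both of its ends. The rotation of the triangular prism acts freely. Its quotient consists of two loops joined by an edge, which has no automorphism of order $3$. So the two graphs have different $3$-refinements, and by Theorem \ref{introP} they have no common $3$-cover. They do have a common $2$-cover, by Example \ref{exmp:prism}.
\end{exmp}

All of our common covers will come from one construction. Let $W:=\F_p^m$, with basis $b_1,\dots,b_m$. Let $U$ be the group of affine maps of $W$ whose linear part is upper unitriangular. This is a $p$-group, and it contains the translations.

\begin{defn}(Frames)\label{defn:frame}\\
Let $B$ be a finite oriented graph, not necessarily connected. A \emph{system} $S$ on $B$ assigns a subspace $S_x\leqslant W$ to each cell, with $S_{|d|}\leqslant S_{\partial d}$ for all darts $d$. A \emph{frame} for $S$ consists of
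\begin{itemize}
\item an injective linear map $\iota_x:S_x\to W$ for each cell $x$,
\item and an element $g_d\in U$ for each dart $d$, with linear part $u_d$,
\end{itemize}
such that
\begin{equation}\label{frame}
u_d\,\iota_{|d|}(s)=\iota_{\partial d}(s)\qquad\text{for all }s\in S_{|d|}.
\end{equation}
The \emph{graph of the frame} is the graph over $B$ whose fibre over $x$ is $W/\iota_x(S_x)$, with the maps $\phi_d$ of Definition \ref{defn:over} induced by the $g_d$. It inherits an orientation from $B$. In the \emph{standard frame}, each $\iota_x$ is the inclusion and each $g_d$ is the identity.
\end{defn}

The next lemma is a linear form of the construction of Bass and Kulkarni \cite{BK}. A vertex of the common cover records a vertex of each of the two graphs, together with an identification of their stars drawn from a family closed under a group action. This device is used in \cite[Section 3]{Shepherd}, where the edges are then attached by arbitrary matchings. Here the attachments are prescribed, and this is what controls the monodromy.

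\begin{lem}(Common cover of two frames)\label{lem:frames}\\
Let $Y$ and $Y'$ be the graphs of two frames for the same system. Then some component of $Y$ and some component of $Y'$ have a common $p$-cover of degree at most $p^m$ over each.
\end{lem}
\begin{proof}
Let the frames be $(\iota_x,g_d)$ and $(\iota'_x,g'_d)$. Define a graph $Z$ over $B$ with fibres
$$Z_x:=(W\times W)/\{(\iota_xs,\iota'_xs)\mid s\in S_x\},$$
and with $\phi_d$ induced by $(g_d,g'_d)$. This is well-defined by (\ref{frame}). The two projections give morphisms $Z\to Y$ and $Z\to Y'$.

Choose a representative $c\in W$ for each cell of $Y$. Since $\iota_x$ is injective, every cell of $Z$ above this cell has a unique representative of the form $(c,c')$. This identifies each fibre of $Z\to Y$ with $W$.

Consider a dart of $Y$ lying over a dart $d$ of $B$, and put $v:=\partial d$. Let $c_0$ and $c_1$ be the chosen representatives of its edge and its vertex. Then $g_dc_0=c_1+\iota_v(s)$ for some $s\in S_v$. The map $\phi_d$ sends $(c_0,c')$ to the class of $(c_1,\,g'_dc'-\iota'_v(s))$. So the attaching map between the two fibres is
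$$c'\longmapsto g'_dc'-\iota'_v(s),$$
which lies in $U$. Hence $Z\to Y$ is a covering of degree $p^m$ with monodromy in $U$. By symmetry, so is $Z\to Y'$. Any component of $Z$ is now a common $p$-cover of its two images.
\end{proof}

\begin{defn}(The graph of a list)\label{defn:list}\\
Let $\Phi_1,\dots,\Phi_m$ be subgraphs of $B$. They define a system $S_x:=\langle b_j\mid x\in\Phi_j\rangle$. We write $B[\Phi_1,\dots,\Phi_m]$ for the graph of its standard frame.
\end{defn}

We will use the following properties of this construction.
\begin{enumerate}[(a)]
\item Reordering the list, or deleting an entry equal to $B$, does not change the graph. Adding an empty entry replaces the graph by $p$ disjoint copies of itself.
\item Put $B':=B[\Phi_{r+1},\dots,\Phi_m]$, and let $\Phi'_j$ be the preimage of $\Phi_j$ in $B'$. Then $B[\Phi_1,\dots,\Phi_m]=B'[\Phi'_1,\dots,\Phi'_r]$.
\item If $B$ is connected, then every component of $B[\Phi_1,\dots,\Phi_m]$ maps onto $B$, because the maps $\phi_d$ are surjective. The translations of $W$ act by automorphisms and are transitive on each fibre, so all the components are isomorphic.
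\end{enumerate}
In view of (c), we extend the notation $\approx_D$ to these graphs by applying it to their components.

The following move is the main point of the proof. The graphs of two lists can fail to be isomorphic even when each cell lies in the same number of entries of both. To compare them we need a basis that is triangular for both at once. A similar need to align filtrations appears in Higman's criterion for amalgams of $p$-groups \cite{Higman}.

\begin{lem}(Uncrossing)\label{lem:uncross}\\
If $B$ is connected, then
$$B[\Phi_1,\Phi_2,\Phi_3,\dots,\Phi_m]\approx_{p^2}B[\Phi_1\cap\Phi_2,\,\Phi_1\cup\Phi_2,\,\Phi_3,\dots,\Phi_m].$$
\end{lem}
\begin{proof}
Let $B':=B[\Phi_3,\dots,\Phi_m]$, and let $\Phi$ and $\Psi$ be the preimages of $\Phi_1$ and $\Phi_2$ in $B'$. By (b), the two graphs are $B'[\Phi,\Psi]$ and $B'[\Phi\cap\Psi,\Phi\cup\Psi]$. Let $S$ and $S'$ be the corresponding systems in $\F_p^2$. By Lemma \ref{lem:frames} and (c), it is enough to find a frame for $S$ whose graph is $B'[\Phi\cap\Psi,\Phi\cup\Psi]$.

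Define $\iota_x$ by the following table. In each row, $\iota_x$ is an isomorphism from $S_x$ onto $S'_x$.
$$\begin{array}{l|c|c|l}
&S_x&S'_x&\iota_x\\\hline
x\notin\Phi\cup\Psi&0&0&\\
x\in\Phi\setminus\Psi&\langle b_1\rangle&\langle b_2\rangle&b_1\mapsto b_2\\
x\in\Psi\setminus\Phi&\langle b_2\rangle&\langle b_2\rangle&b_2\mapsto b_2\\
x\in\Phi\cap\Psi&\F_p^2&\F_p^2&b_1\mapsto b_2,\quad b_2\mapsto b_1+b_2
\end{array}$$
Call a dart $d$ \emph{exceptional} if $|d|\in\Psi\setminus\Phi$ and $\partial d\in\Phi\cap\Psi$. For such a dart, let $g_d\in U$ be the linear map with $b_1\mapsto b_1$ and $b_2\mapsto b_1+b_2$. For every other dart, let $g_d$ be the identity.

We check (\ref{frame}). It is clear if $|d|$ is in the first row of the table, or if $|d|$ and $\partial d$ are in the same row. As $\Phi$ and $\Psi$ are subgraphs, the only other possibility is that $\partial d$ is in the last row while $|d|$ is in the second or third. If $|d|$ is in the second row, then both sides of (\ref{frame}) send $b_1$ to $b_2$. If it is in the third, then $d$ is exceptional, and both sides send $b_2$ to $b_1+b_2$.

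The graph of this frame has fibres $\F_p^2/S'_x$. For an exceptional dart $d$, the fibre over $\partial d$ is a single point. So every attaching map is the natural projection, and the graph is $B'[\Phi\cap\Psi,\Phi\cup\Psi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introP}]
The first step proves necessity. In the second we attach an oriented graph $Y_A$ to each indexed graph $A$ that arises. The third shows that a $p$-reduction changes $Y_A$ only up to common $p$-covers, and the fourth deduces sufficiency.
\begin{enumerate}[Step 1:]
\item Let $X$ be a common $p$-cover of $G_1$ and $G_2$. By Lemma \ref{lem:pcovers}, $\sd G_i$ is obtained from $\sd X$ by a sequence of quotients by free actions of $\Z/p$. Such a quotient keeps all indices equal to $1$, so these are $p$-reductions. Lemma \ref{lem:unique} gives $M_p(G_1)\cong M_p(X)\cong M_p(G_2)$.

\item A \emph{height} on an indexed graph $A$ is an integer-valued function $k$ on the cells such that
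$$i(d)=p^{\,k(\partial d)-k(|d|)}\qquad\text{for all darts }d.$$
Since $A$ is connected, a height is unique up to adding a constant. Suppose that $A$ has a height, normalised to have minimum $0$, and let $m$ be its maximum. Each set $\{k\geq j\}$ is a subgraph, because $i(d)\geq1$. Define
$$Y_A:=A[\{k\geq1\},\dots,\{k\geq m\}].$$
A cell of height $m$ has only one preimage in $Y_A$, so $Y_A$ is connected by (c). Up to isomorphism it depends only on the indexed graph $A$. If all the indices of $A$ are $1$, then $k=0$ and $Y_A=A$.

\item Let $A$, $k$ and $m$ be as in Step 2, and let $B=A/\langle\sigma\rangle$ be a $p$-reduction. The function $k\circ\sigma$ is also a height with minimum $0$, so it equals $k$. Thus $k$ descends to a function $\bar k$ on the cells of $B$. The cells fixed by $\sigma$ form a subgraph of $A$; let $F$ be its image in $B$, with indicator function $1_F$. By (\ref{index}), the function $\bar k+1_F$ is a height on $B$. In particular $Y_B$ is defined.

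Put $\Phi_j:=\{\bar k\geq j\}$, so that $\Phi_0=B$ and $\Phi_{m+1}=\emptyset$.

\begin{claim}
$Y_A\approx_p B[\Phi_1,\dots,\Phi_m,F]$.
\end{claim}
\begin{claimproof}
Let $\sigma$ act on $Y_A$ by $(x,c+S_x)\mapsto(\sigma x,c+S_x)$. The quotient graph is $B':=B[\Phi_1,\dots,\Phi_m]$. The fixed cells are exactly those lying over the preimage $F'\subset B'$ of $F$. By (a) and (b), the graph on the right of the claim is $B'[F']$. Let $S'$ be the system in $\F_p$ that defines it.

Choose a lift $\tilde x$ in $Y_A$ of each cell $x$ of $B'$. Then $c\mapsto\sigma^c\tilde x$ identifies $\F_p/S'_x$ with the fibre of $Y_A$ over $x$. For a dart $d$ of $B'$, with $e=|d|$ and $v=\partial d$, the corresponding endpoint of $\tilde e$ is $\sigma^{\omega(d)}\tilde v$ for some $\omega(d)\in\F_p$. So $Y_A$ is the graph of the frame for $S'$ in which each $\iota_x$ is the inclusion and $g_d$ is translation by $\omega(d)$. Now apply Lemma \ref{lem:frames}.
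\end{claimproof}

Next we insert $F$ into the chain $\Phi_1\supset\dots\supset\Phi_m$. For $j=1,\dots,m$ in turn, use Lemma \ref{lem:uncross} to replace the two entries $\Phi_j$ and $\Phi_{j-1}\cap F$ by
$$\Phi_j\cup(\Phi_{j-1}\cap F)\qquad\text{and}\qquad\Phi_j\cap F.$$
After these $m$ moves, the entries of the list are
$$\Phi_j\cup(\Phi_{j-1}\cap F)=\{\bar k+1_F\geq j\},\qquad j=1,\dots,m+1.$$
If we delete any entries equal to $B$ or to $\emptyset$, we are left with the list that defines $Y_B$. By (a) and Lemma \ref{lem:pcovers}, we conclude that
\begin{equation}\label{onestep}
Y_A\approx_{p^{2m+1}}Y_B.
\end{equation}

\item Apply (\ref{onestep}) along a sequence of $p$-reductions from $\sd G_i$ to $M_p(G_i)$. Together with Lemma \ref{lem:pcovers}, this shows that $\sd G_i=Y_{\sd G_i}$ has a common $p$-cover with $Y_{M_p(G_i)}$. If $M_p(G_1)\cong M_p(G_2)$, then one more application of Lemma \ref{lem:pcovers} gives a common $p$-cover of $\sd G_1$ and $\sd G_2$. It is the subdivision of a common $p$-cover of $G_1$ and $G_2$.\qedhere
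\end{enumerate}
\end{proof}

\begin{cor}\label{cor:rigid}
Let $G_1$ and $G_2$ be finite connected graphs with a common $p$-cover.
\begin{enumerate}[(1)]
\item If $G_1$ has no automorphism of order $p$, then $G_2$ is a $p$-cover of $G_1$.
\item If $p$ is odd and exceeds the valence of every vertex, then $G_1$ and $G_2$ are $p$-covers of a single graph. They therefore have a common $p$-cover that is regular over both.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases all the indices of $M_p(G_1)\cong M_p(G_2)$ equal $1$. In (1) this holds because $M_p(G_1)=\sd G_1$. In (2) it holds because the indices are powers of $p$, and a $p$-reduction preserves the sum of the indices at a vertex.

By (\ref{index}), indices cannot decrease under a $p$-reduction, so they equal $1$ at every stage. Hence at each stage $\langle\sigma\rangle$ has the same stabiliser at an edge as at its endpoints. By connectedness it acts freely. So each $\sd G_i\to M_p(G_i)$ is a $p$-cover, and $M_p(G_i)$ is the subdivision of a graph $G_0$. For the last assertion, intersect the normal cores of $\pi_1(G_1)$ and $\pi_1(G_2)$ in $\pi_1(G_0)$.
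\end{proof}

\begin{remk}
For fixed valence at least $3$, almost all regular graphs have no non-trivial automorphisms \cite{Bollobas}. By Corollary \ref{cor:rigid}, two such graphs have no common $p$-cover for any $p$ unless they are isomorphic.
\end{remk}

\begin{remk}\label{remk:luks}
Computing $M_p(G)$ takes fewer $p$-reductions than there are cells in $\sd G$, and they do not increase the maximum valence. For graphs of bounded valence, Luks's algorithm \cite{Luks} computes automorphism groups and tests isomorphism in polynomial time. Kantor's algorithm \cite{Kantor} finds an element of order $p$ in a permutation group in polynomial time, if there is one. So the criterion in Theorem \ref{introP} can be checked in polynomial time for bounded valence.
\end{remk}

\begin{remk}
By passing to a normal core, the cover in Theorem \ref{introP} can be made regular over either one of the two graphs. We do not know whether it can always be made regular over both when $p$ is small. We also do not know how to decide whether two graphs have a common cover with solvable monodromy. The proof of Lemma \ref{lem:unique} relies on Sylow's theorem, and does not extend to that case.
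\end{remk}

\bigskip
\section{Bounds on degrees of covers}\label{sec:bounds}

The proof of Theorem \ref{introP} is constructive, and counting its moves gives Theorem \ref{introBound}. We have not tried to optimise the estimate.

\begin{proof}[Proof of Theorem \ref{introBound}]
The graph $\sd G_i$ has $|V(G_i)|+3|E(G_i)|\leq N$ cells. Let $A$ be an indexed graph obtained from it by $p$-reductions, with normalised height $k$ of maximum $m$.

\begin{claim}
$p^m\leq N$.
\end{claim}
\begin{claimproof}
Let $d$ be a dart of $A$. By (\ref{index}) and induction on the number of reductions, each vertex of $\sd G_i$ over $\partial d$ has exactly $i(d)$ darts over $d$. Let $n(x)$ be the number of cells of $\sd G_i$ over a cell $x$ of $A$. Then $n(|d|)=i(d)\,n(\partial d)$, so $n(x)p^{k(x)}$ is independent of $x$. Hence $p^m$ is the ratio of the largest and smallest values of $n$, which is at most $N$.
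\end{claimproof}

If $A$ has a $p$-reduction, then it has at least $p$ cells, so $p\leq N$. The degree in (\ref{onestep}) is therefore at most $N^3$. Each of $\sd G_1$ and $\sd G_2$ reaches its $p$-refinement in at most $N$ reductions. Lemma \ref{lem:pcovers} now gives a common $p$-cover of degree at most $(N^3)^{2N}=N^{6N}$ over each graph.
\end{proof}

The proof of Theorem \ref{introAb} uses compactness. The algorithm shows that the degree of a smallest common abelian cover is bounded by a computable function of the sizes of the graphs, but we have no explicit bound. We can, however, bound the prime factors of this degree.

\begin{prop}
Let $X$ be a finite common abelian cover of $G_1$ and $G_2$ with as few vertices as possible, and let $\delta$ be the maximum valence of $X$. Then every prime dividing the degree of $X\to G_1$ or of $X\to G_2$ is at most $\max(|V(G_1)|,|V(G_2)|,\delta)$.
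\end{prop}
\begin{proof}
Let $q$ be a larger prime, and let $P$ be a Sylow $q$-subgroup of $\Aut(X)$. An element of $P$ that fixes a vertex also fixes the darts at that vertex, because $q>\delta$. By connectedness it is trivial. So $P$ acts freely on $V(X)$, and $|P|$ divides $|V(X)|=|V(G_i)||A_i|$, where $A_i$ is the deck group over $G_i$.

Since $q$ does not divide $|V(G_i)|$, the Sylow $q$-subgroup of $A_i$ is a Sylow $q$-subgroup of $\Aut(X)$. After conjugating $A_1$ and $A_2$ separately, we may assume that both contain $P$. Then $X/P$ is a common abelian cover, so $P$ is trivial by minimality.
\end{proof}

\end{document}
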